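# A short proof of Kennard's logarithmic symmetry rank theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennard proved that a closed, simply connected, positively curved $n$-manifold with symmetry rank at least $2\log_2 n+\frac c2-1$ has four-periodic rational cohomology up to degree $c$. He deduced an obstruction to positive curvature on symmetric spaces. We give a short proof of both results that uses neither Steenrod operations nor any earlier periodicity theorem. It needs only symmetry rank $\log_2 n+\frac c2+3$, and it does not need simple connectivity.

## 1. Introduction

Cohomology has rational coefficients. Throughout, $M$ is a closed, connected Riemannian manifold of dimension $n\ge2$ with positive sectional curvature, $c\ge 2$ is an integer, and $\delta\in\{0,1\}$ is the parity of $n$. The *symmetry rank* $r$ is the rank of the isometry group of $M$.

As in [K1], a class $z\in H^4(Y)$ *induces periodicity up to degree $c$* if multiplication $z:H^i(Y)\to H^{i+4}(Y)$ is surjective for $0\le i<c-4$ and injective for $0<i\le c-4$. The class $z=0$ is allowed. If such a $z$ exists, $H^*(Y)$ is *four-periodic up to degree $c$*.

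### Previous results

Wilking [W] obtained four-periodicity under a bound on $r$ that is linear in $n$. Kennard [K2] proved that $H^*(M)$ is four-periodic up to degree $c$ if $M$ is simply connected and
$$r\ \ge\ 2\log_2 n+\tfrac c2-1. \tag{1}$$
Taking $c=16$, he restricted the symmetric spaces that can have the cohomology of such an $M$.

His proof is an induction on dimension. It applies the Griesmer bound twice, makes minimal choices of a submanifold and two involutions, and ends in three cases with subcases. Every case rests on the periodicity theorem of [K1], which is proved with Steenrod operations at the primes 2 and 3. I know of no other proof in the literature.

Later work determines the rational cohomology of the fixed-point components of an isometric $T^d$-action. This was done for $d=5$ by Kennard, Wiemeler and Wilking [KWW], for $d=4$ by Nienhaus [N], and for $d=3$ by Nienhaus and Wulle [NW]. The last paper replaces Steenrod operations by a first Pontryagin class.

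### Results

Our hypothesis is
$$r\ \ge\ \log_2 n+\tfrac c2+3. \tag{2}$$
Write $Gr_{p,q}=SO(p+q)/(SO(p)\times SO(q))$.

**Theorem 1.** *If (2) holds, then $H^*(M)$ is four-periodic up to degree $c$.*

**Theorem 2.** *Suppose that (2) holds with $c\ge16$, and that $M$ has the rational cohomology ring of a simply connected compact symmetric space $X$. Then there is a possibly trivial product $\Sigma$ of spheres of dimensions at least $c$ such that $X$ is one of the following:*

- *$\Sigma$;*
- *$\Sigma\times R$, where $R$ is $\mathbb CP^q$ or $Gr_{2,q}$;*
- *$\Sigma\times R\times Q$, where $R$ is $\mathbb HP^q$ or $Gr_{3,q}$, and $Q$ is a point, $S^2$ or $S^3$.*

Both follow from the next statement, which corresponds to Kennard's strongest one, [K2, Theorem 2.2].

**Theorem 3.** *Let $M$ be simply connected. Let a torus $T$ act effectively and isometrically on $M$, fixing a point $x$, with $\dim T\ge\log_2 n+\frac c2+3-\delta$. Then some closed subgroup of $T$ has a fixed-point component $F\ni x$ such that:*

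1. *the inclusion $F\hookrightarrow M$ is $c$-connected;*
2. *$\dim F\ge c+3$ and $\dim F\equiv n \pmod 4$;*
3. *every homeomorphism of $M$ commuting with $T$ preserves $F$;*
4. *some $z\in H^4(F)$ induces periodicity up to degree $\dim F$ and is fixed by every diffeomorphism of $M$ commuting with $T$.*

**These theorems contain Kennard's in every dimension.** In Theorem 3, read $r$ as $\dim T+\delta$. For $n\ge16$, (1) implies (2). In all dimensions $r\le\lceil n/2\rceil$, since a torus of dimension $r-\delta$ has a fixed point (see (B) below) and acts faithfully on the tangent space there. For $n\le15$, (1) is therefore possible only when $(n,c,r)=(15,2,8)$, and then (2) holds too.

### What is new

The proof has two steps.

- An averaging argument shows that a smallest $F$ with properties 1–3 is fixed pointwise by a subgroup of dimension at least three.
- A simply connected fixed-point component of such a subgroup is four-periodic.

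The new points are this reduction, which replaces Kennard's induction and case analysis, the coefficient $1$ in front of $\log_2 n$, and the removal of simple connectivity.

Using codes to find involutions is Wilking's idea [W]. The restriction to even weights is from [K2], and the averaging is Plotkin's [P].

For a connected subgroup, the second step is the periodicity part of the theorem of Nienhaus and Wulle. Its two ideas, the Sylvester–Gallai theorem and the Pontryagin class, are in [NW], and the first builds on the splitting theorem of [KWW]. We prove this step in full, allowing disconnected subgroups. Our version is shorter because it localizes with respect to one circle that acts trivially on the relevant bundle over $F$. This removes the complex structure, the Chern class correction terms and the case distinctions of [NW].

## 2. Tools

A fixed-point component of a group of isometries is a closed totally geodesic submanifold. Its tangent space is the fixed subspace of the isotropy representation. Beyond textbook facts of this kind, Theorems 1 and 3 use only the following results. In the first three, $P$ is closed, connected and positively curved, and submanifolds are closed, connected, embedded and totally geodesic.

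**(B) Berger, Sugahara** (see [GS]). An isometric torus action on $P$ has a fixed point if $\dim P$ is even. If $\dim P$ is odd, some subtorus of codimension one has a fixed point.

**(F) Frankel** [F]. Two submanifolds whose dimensions add up to at least $\dim P$ intersect.

**(W) Wilking** [W, Theorem 2.1]. The inclusion of a submanifold of codimension $k$ is $(\dim P-2k+1)$-connected. If $N'$ and $N$ have codimensions $k\le l$ respectively, and $k+l\le \dim P$, then $N\cap N'\hookrightarrow N$ is $(\dim P-k-l)$-connected.

**(SG) Sylvester–Gallai** (see [AZ]; this is the projective form). If finitely many lines through the origin of a real vector space span a subspace of dimension at least three, then some plane contains exactly two of them.

**(L) Localization** [AB]. Let a circle $S$ act smoothly on a closed oriented manifold $N$, and write $H^*(BS)=\mathbb Q[u]$. For $\omega\in H^*_S(N)$,
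$$\int_N\omega=\sum_C\int_C\frac{\omega|_C}{e_S(\nu_C)}\quad\text{in }\mathbb Q[u,u^{-1}].$$
Here $C$ runs over the components of $N^S$, and $e_S(\nu_C)$ is the equivariant Euler class of the normal bundle of $C$.

## 3. An involution with a large fixed space

**Lemma 4.** *Let $f\ge c$ have parity $\delta$. Let a torus of dimension $t\ge\log_2 f+\frac c2+1-\delta$ act faithfully and orthogonally on $\mathbb R^f$. Then it contains an involution whose $(-1)$-eigenspace has dimension $k$ with $4\mid k$ and $0<2k\le f-c+1$.*

*Proof.* Write $\mathbb R^f=\mathbb C^m\oplus\mathbb R^\delta$, with the torus acting diagonally on $\mathbb C^m$ and trivially on $\mathbb R^\delta$. Put $q=\lfloor (f-c+1)/2\rfloor$, so that $0\le m-q\le(c-\delta)/2$.

The elements of order at most two form a subgroup of order $2^t$ in $\{\pm1\}^m$. Let $\Gamma$ consist of those whose last $m-q$ entries are $1$ and whose entries have product $1$. Then
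$$|\Gamma|\ \ge\ 2^{\,t-1-(m-q)}\ \ge\ 2^{-\delta/2}f\ >\ \tfrac{f+1}2\ \ge\ q+1 .$$

For $\gamma\in\Gamma$, let $k(\gamma)$ be the real dimension of its $(-1)$-eigenspace. This is twice the number of entries $-1$, so it is divisible by $4$. Each of the first $q$ entries equals $-1$ on at most half of $\Gamma$. Hence
$$\sum_{\gamma\ne1}k(\gamma)\ \le\ q\,|\Gamma|\ <\ (q+1)(|\Gamma|-1),$$
and some $\gamma\neq1$ has $k(\gamma)\le q$. ∎

## 4. Periodicity from a subgroup of dimension three

Let a torus $T$ act effectively and isometrically on $M$, fixing $x$. For a closed subgroup $L\subseteq T$, write $M[L]$ for the component of $M^L$ through $x$. It is $T$-invariant.

**Proposition 5** (compare [NW]). *Let $K\subseteq T$ be closed with $\dim K\ge3$. Suppose that $F=M[K]$ is simply connected, of dimension $f\ge 2$. Then some $z\in H^4(F)$ induces periodicity up to degree $f$. This class is fixed by every diffeomorphism of $M$ that commutes with $T$ and preserves $F$.*

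*Proof.* **Step 1: $F$ is a transverse intersection.** Call the characters of $K$ occurring in $T_xM\otimes\mathbb C$ *weights*. The representation is faithful, so the differentials of the weights span the dual of the Lie algebra of $K$. Apply (SG) to the lines spanned by the nonzero differentials. We get weights $\alpha,\beta$ with linearly independent differentials such that
$$\alpha^i\beta^j\text{ is a weight only if } ij=0. \tag{3}$$

The homomorphism $(\alpha,\beta):K\to S^1\times S^1$ is onto. Let $L$ be its kernel, and put
$$P=M[L],\qquad N=M[\ker\alpha],\qquad N'=M[\ker\beta],\qquad S=\ker\beta/L .$$
Then $S$ is a circle acting on $P$. It preserves $N$, and $N'$ is a component of $P^S$.

The characters of $K$ that are trivial on $L$ are exactly the $\alpha^i\beta^j$. So (3) gives
$$T_xP=T_xF\oplus V\oplus V',\qquad T_xN=T_xF\oplus V,\qquad T_xN'=T_xF\oplus V',$$
where $V$ and $V'$ correspond to the nontrivial powers of $\alpha$ and $\beta$. Put $k=\dim V$ and $l=\dim V'$. By symmetry we may assume $0<k\le l$.

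By (W) applied in $P$, the inclusion $N\cap N'\hookrightarrow N$ is $f$-connected. In particular $N\cap N'$ is connected. It contains $F$ and is fixed by $\ker\alpha\cdot\ker\beta=K$, so it equals $F$. Along $F$ we have $TN\cap TN'=TF$, and so $TN+TN'=TP$ by counting dimensions.

Since $F\hookrightarrow N$ is $f$-connected, $N$ is simply connected and hence orientable. Also $H^j(N,F)=0$ for $j\le f$, so $H^j_S(N,F)=0$ for $j\le f$ by the Serre spectral sequence. Therefore
$$H^*_S(N)\to H^*_S(F)=H^*(F)[u]\ \text{ is injective in degrees}\le f\text{ and onto in degrees}<f. \tag{4}$$

**Step 2: the class $z$.** Let $\nu=TP|_N/TN$, a bundle of rank $l$. Let $\tilde z\in H^4_S(N)$ be its equivariant first Pontryagin class, and put
$$z=p_1(\nu|_F)\in H^4(F).$$
A diffeomorphism that commutes with $T$ and preserves $F$ also preserves $N$ and $P$, so it fixes $z$.

The bundle $\nu|_F$ is a quotient of $TN'|_F$, so $S$ acts trivially on it. Hence $\tilde z|_F=z$, with no terms involving $u$.

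Now let $C\ne F$ be another component of $N^S$, and let $p\in C$. We claim that $S$ acts nontrivially on $\nu_p$. Otherwise the component of $P^S$ through $p$ has dimension at least $l\ge k=\dim P-\dim N'$. By (F) it meets $N'$, so it equals $N'$. Then $p\in N\cap N'=F$, which is false.

Thus the rotation numbers $w_i\in\mathbb Z$ of $S$ on $\nu_p$ are not all zero, and
$$\tilde z|_C=\Big(\sum_i w_i^2\Big)u^2+(\text{terms of lower order in }u).$$
The leading coefficient is a nonzero number, so $\tilde z|_C$ is not a zero divisor in $H^*(C)[u]$.

**Step 3: $z$ induces periodicity.** Suppose that $zy=0$ for some nonzero $y\in H^i(F)$ with $0<i\le f-4$. Choose $y'\in H^{f-i}(F)$ with $\int_F yy'=1$. Both classes have degree less than $f$, so by (4) they are restrictions of classes $\tilde y,\tilde y'\in H^*_S(N)$.

The class $\tilde z\tilde y$ has degree at most $f$ and restricts to $zy=0$. By (4) it vanishes. Step 2 then gives $\tilde y|_C=0$ for every component $C\neq F$ of $N^S$. So (L) reads
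$$\int_N\tilde y\tilde y'=\int_F\frac{yy'}{e_S(\nu_F)}=\frac1{w\,u^{k/2}},$$
where $w\ne0$ is the product of the rotation numbers of $S$ on $V$. But the left side is zero, because $\tilde y\tilde y'$ has degree $f<\dim N$. This is a contradiction.

Hence $z:H^i(F)\to H^{i+4}(F)$ is injective for $0<i\le f-4$. Its Poincaré dual is $z:H^{f-4-i}(F)\to H^{f-i}(F)$, which is therefore surjective. These are exactly the required degrees. ∎

## 5. Proofs of Theorems 3 and 1

*Proof of Theorem 3.* The manifold $M$ itself has properties 1–3, since $n\ge2\dim T\ge c+3$. Among the submanifolds $M[L]$ with properties 1–3, choose one, $F$, of least dimension $f$. Let $K$ be the subgroup of $T$ fixing $F$ pointwise. Then $F=M[K]$, and the torus $T/K$ acts faithfully on $T_xF$.

Suppose that $\dim K\le2$. Then $\dim T/K\ge\log_2 f+\frac c2+1-\delta$. Lemma 4 gives an involution $\tau\in T/K$ whose fixed-point component $F'\subset F$ through $x$ has codimension $k$, where $4\mid k$ and $0<2k\le f-c+1$. We have $F'=M[L]$ for the preimage $L$ of $\{1,\tau\}$, and $F'$ has properties 1–3:

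1. By (W), $F'\hookrightarrow F$ is $c$-connected, and hence so is $F'\hookrightarrow M$.
2. We have $f-k\ge k+c-1\ge c+3$ and $f-k\equiv n\pmod 4$.
3. A homeomorphism commuting with $T$ preserves $F$ and permutes the components of $F^\tau$. Since $2\dim F'\ge f$, (F) shows that $F'$ is the only component of its dimension.

This contradicts the choice of $F$. So $\dim K\ge3$. By property 1, $F$ is simply connected, and Proposition 5 gives property 4. ∎

*Proof of Theorem 1.* The universal cover $\widetilde M$ is closed and has finite deck group $\pi$. Take an $r$-torus of isometries of $M$. The lifts of its elements form a compact group, whose identity component is an $r$-torus commuting with $\pi$. By (B), a subtorus of dimension $r-\delta$ has a fixed point. Theorem 3 gives a $\pi$-invariant submanifold $F\subseteq\widetilde M$ and a $\pi$-invariant class $z\in H^4(F)$.

We may assume $c\geq5$, since otherwise the condition is empty. The restriction $H^j(\widetilde M)\to H^j(F)$ is $\pi$-equivariant, bijective for $j<c$ and injective for $j=c$. So $z$ extends to a $\pi$-invariant class that induces periodicity in $H^*(\widetilde M)$ up to degree $c$. Finally, $H^*(M)=H^*(\widetilde M)^\pi$, and taking invariants of a finite group over $\mathbb Q$ preserves injections and surjections. ∎

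Kennard's statement on Betti numbers also follows.

**Corollary 6.** *Assume (2). In degrees less than $c$, the even Betti numbers of $M$ are those of a sphere or of a complex or quaternionic projective space. If $4\mid n$, the same holds for the whole cohomology ring in these degrees.*

*Proof.* In these degrees $H^*(M)=H^*(F)^\pi$, with $F$ as above and $f=\dim F\ge c+3$. If $z=0$, this vanishes in degrees $0<i<c$.

If $z\ne0$, then $b_i=b_i(F)$ depends only on $i \bmod 4$ for $0\le i\le f$, with $b_0=1$ and $b_1=0$. Poincaré duality excludes $f\equiv1$, gives $b_2\le1$ for $f\equiv2,3$, and gives $b_3=0$ for $f\equiv0 \pmod 4$. In the last case, duality and periodicity show that any nonzero $y\in H^2(F)$ divides $z$. Multiplication by $y$ then embeds $H^2(F)$ in $H^4(F)$, so $b_2=1$ and $y^2\ne0$.

This proves the claims for $F$. Since $z$ is $\pi$-invariant, passing to invariants keeps the powers of $z$, and it keeps either all or none of the classes in degrees $2 \bmod 4$. ∎

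## 6. Proof of Theorem 2

As in [K2], we compare Theorem 1 with Cartan's classification [H]. It is enough to look at the degrees of ring generators, so no Poincaré polynomials need to be computed.

Say that a space $Y$ *has a generator in degree $j$* if $H^j(Y)$ is not spanned by products of classes of positive degree. By Theorem 1, some $z\in H^4(X)$ induces periodicity up to degree $c\ge16$. So $X$ satisfies
$$b_4\le1,\quad\text{and there is no generator in any degree }5\le j<c. \tag{$*$}$$
Every irreducible factor of $X$ also satisfies $(*)$, since its cohomology is a quotient ring of $H^*(X)$.

For a compact connected Lie group $G$, the ring $H^*(BG)$ is polynomial, with generators in the following degrees [MT].

| $G$ | degrees |
|---|---|
| $U(1)$ | $2$ |
| $SU(m)$ | $4,6,\dots,2m$ |
| $SO(2m+1)$, $Sp(m)$ | $4,8,\dots,4m$ |
| $SO(2m)$ | $4,8,\dots,4m-4$, and $2m$ |
| $G_2$ | $4,12$ |
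| $F_4$, $E_7$ | $4,12,16,\dots$ |
| $E_6$ | $4,10,12,\dots$ |
| $E_8$ | $4,16,\dots$ |

Let $L\subset G$ be closed and connected. By Cartan's theorem [C], $H^*(G/L)$ is the cohomology ring of the differential algebra $H^*(BL)\otimes\Lambda(v_1,v_2,\dots)$. Here $d$ vanishes on $H^*(BL)$, and $dv_i$ is the restriction of the $i$-th generator of $H^*(BG)$. This gives two rules.

**(a)** If a generator of $H^*(BG)$ of degree $j+1$ restricts to zero, then $G/L$ has a generator in degree $j$. Indeed, $H^*(G/L)$ then surjects onto the corresponding $\Lambda(v_i)$.

**(b)** If $BL$ has more generators in degree $j$ than $BG$, then $G/L$ has a generator in degree $j$. Also $b_4(G/L)\ge b_4(BL)-b_4(BG)$. Both hold because $H^*(G/L)$ surjects onto $H^*(BL)/(dv_1,dv_2,\dots)$.

The following spaces therefore violate $(*)$. The first three rows use (a), with $L$ trivial in the first row and with the third Chern class in the second. The other rows use (b).

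| space | violation |
|---|---|
| simple groups other than $SU(2)$ | generator in degree $5,7,9,11$ or $15$ |
| $SU(m)/SO(m)$, $m\ge3$; $\;SU(2m)/Sp(m)$, $m\ge2$ | degree $5$ |
| $E_6/F_4$ | degree $9$ |
| $SU(p+q)/S(U(p)U(q))$, $p,q\ge2$; $\;Gr_{4,q}$, $q\ge4$ | $b_4\ge2$ |
| $Sp(m)/U(m)$, $m\ge3$; $\;SO(2m)/U(m)$, $m\ge4$ | degree $6$ |
| $Gr_{p,q}$, $p,q\ge5$; $\;Sp(p+q)/Sp(p)Sp(q)$, $p,q\ge2$ | degree $8$ |
| $E_6/Sp(4)$, $E_6/SU(6)SU(2)$, $E_6/Spin(10)U(1)$, $E_7/SU(8)$, $E_7/Spin(12)SU(2)$, $E_8/Spin(16)$, $F_4/Sp(3)SU(2)$, $F_4/Spin(9)$ | degree $8$ |
| $E_7/E_6U(1)$ | degree $10$ |
| $E_8/E_7SU(2)$ | degree $12$ |

Groups are listed up to finite covers. Recall that $Sp(2)/U(2)=Gr_{2,3}$ and $SO(6)/U(3)=\mathbb CP^3$. What remains of Cartan's list is the spheres, together with
$$\mathbb CP^q,\ \mathbb HP^q\ \ (q\ge2),\qquad Gr_{2,q},\ Gr_{3,q}\ \ (q\ge3),\qquad G_2/SO(4).$$
Each displayed space has $b_4\ge1$, by (b).

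Write $X=\Sigma\times R\times Q$. Here $R$ collects the factors with $b_4>0$, $Q$ collects the factors $S^2$ and $S^3$, and $\Sigma$ collects the other spheres. By $(*)$, $R$ has at most one factor, and the spheres in $\Sigma$ have dimension at least $c$.

If $z=0$, then $H^i(X)=0$ for $0<i<c$, and so $X=\Sigma$.

If $z\ne0$, then $z^4\ne0$ because $c\ge16$. If $R$ were a point, $b_4(X)=1$ would force exactly two factors $S^2$, and then $z^2=0$. So $R$ is a single factor, and $z$ is pulled back from it. Since $z^4\neq0$, $R$ is neither $S^4$ nor $G_2/SO(4)$.

Finally, by periodicity the ring
$$H^*(X)/(z)=\big(H^*(R)/(z)\big)\otimes H^*(Q)\otimes H^*(\Sigma)$$
vanishes in degrees $4$, $5$ and $6$. So $Q$ has at most one factor. It has none if $b_2(R)>0$, which is the case for $\mathbb CP^q$ and $Gr_{2,q}$. ∎

## References

- **[AB]** M. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.
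- **[AZ]** M. Aigner and G. Ziegler, *Proofs from THE BOOK*, Springer, chapter "Lines in the plane and decompositions of graphs".
- **[C]** H. Cartan, *La transgression dans un groupe de Lie et dans un espace fibré principal*, Colloque de topologie (espaces fibrés), Bruxelles, 1950, 57–71.
- **[F]** T. Frankel, *Manifolds with positive curvature*, Pacific J. Math. 11 (1961), 165–174.
- **[GS]** K. Grove and C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994), 137–142.
- **[H]** S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, AMS, 2001.
- **[K1]** L. Kennard, *On the Hopf conjecture with symmetry*, Geom. Topol. 17 (2013), 563–593.
- **[K2]** L. Kennard, *Positively curved metrics on symmetric spaces with large symmetry rank*, arXiv:1209.4627. Published as *Positively curved Riemannian metrics with logarithmic symmetry rank bounds*, Comment. Math. Helv. 89 (2014), 937–962. Numbering refers to the September 2012 version.
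- **[KWW]** L. Kennard, M. Wiemeler and B. Wilking, *Splitting of torus representations and applications in the Grove symmetry program*, arXiv:2106.14723.
- **[MT]** M. Mimura and H. Toda, *Topology of Lie Groups, I and II*, AMS, 1991.
- **[N]** J. Nienhaus, *An improved four-periodicity theorem and a conjecture of Hopf with symmetry*, arXiv:2211.13151.
- **[NW]** J. Nienhaus and D. Wulle, *The Hopf conjecture with $T^3$-symmetry*, arXiv:2610.22173.
- **[P]** M. Plotkin, *Binary codes with specified minimum distance*, IRE Trans. Inform. Theory 6 (1960), 445–450.
- **[W]** B. Wilking, *Torus actions on manifolds of positive sectional curvature*, Acta Math. 191 (2003), 259–297.
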